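\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\makeatletter \@addtoreset{equation}{section} \makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dn}{\det\nolimits_n}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\sT}{\mathsf T}
\newcommand{\sH}{\mathsf H}

\begin{document}

\title{Asymptotic Enumeration of Diagonally Symmetric\\ Alternating Sign Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the asymptotic formula conjectured by Behrend, Fischer and Koutschan for the
number of diagonally symmetric alternating sign matrices, and find its constant in closed
form. The proof adapts an idea of Shcherbina \cite{S:09}: a degenerate skew symmetric matrix
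is reduced to a regular one by a rank one correction, and the effect of the correction is
recovered from skew symmetry.
\end{abstract}

\section{Introduction and main results}\label{sec:1}

An alternating sign matrix (ASM) is a square matrix with entries $0,\pm1$ whose nonzero
entries alternate in sign and add up to $1$ in each row and each column. This paper concerns
the number $D_n$ of $n\times n$ ASMs which are equal to their transposes:
\[
D_1,D_2,\dots=1,\ 2,\ 5,\ 16,\ 67,\ 368,\ 2630,\ \dots
\]

The number $A_n$ of all $n\times n$ ASMs is known exactly. By \cite{Z:96,K:96},
\begin{equation}\label{An}
A_n=\prod_{j=0}^{n-1}\frac{(3j+1)!}{(n+j)!},\qquad
\frac{A_{n+1}A_{n-1}}{A_n^2}=\frac{27}{16}\cdot\frac{n^2-1/9}{n^2-1/4}.
\end{equation}
The expansion of the Barnes function then gives (see \cite{BF:06,BFK})
\begin{equation}\label{Aas}
\begin{gathered}
A_n=C_A\Big(\frac{3\sqrt3}{4}\Big)^{n^2}n^{-5/36}
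\Big(1-\frac{115}{15552\,n^2}+O(n^{-3})\Big),\\
C_A=\frac{2^{5/12}\pi^{1/3}e^{\zeta'(-1)/3}}{3^{7/36}\,\Gamma(1/3)^{2/3}}.
\end{gathered}
\end{equation}

The enumeration of ASMs with prescribed symmetries goes back to Stanley and Robbins
(see \cite{R:00}). Product formulas have been proved for many of these classes, for example
in \cite{K:02,O:06,BFKo}, and for such classes the asymptotics follow as above. No product
formula is known or expected for $D_n$. An exact expression was found by Behrend, Fischer and
Koutschan \cite{BFK}. Put
\begin{equation}\label{G}
p=1-uv,\quad q=1-u-v,\quad
G(u,v)=\frac{(v-u)(2+uv)}{pq}=\sum_{i,j\ge0}G_{ij}u^iv^j.
\end{equation}
Their theorem states that
\begin{equation}\label{Pf}
D_n=\operatorname{Pf}\{G_{ij}\}_{i,j=0}^{n-1}\quad(n\hbox{ even}),\qquad
D_n=\operatorname{Pf}\{G_{ij}\}_{i,j=1}^{n-1}\quad(n\hbox{ odd}).
\end{equation}
They also proved that $n^{-2}\log D_n\to\frac12\log(3\sqrt3/4)$, and on the basis of
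computations they conjectured the expansion (\ref{main}) below, with a numerically determined
constant. We know of no earlier proof of the terms of $\log D_n$ of order $n$, $\log n$ or $1$.

The difficulty with (\ref{Pf}) is that $G$ has two polar curves, $p=0$ and $q=0$. The residues
along them play the role of the symbol of a Toeplitz matrix, and skew symmetry forces this
symbol to vanish at $u=v=-1$ and at $u=v=1/2$. Limit theorems of Szeg\H o type therefore do not
apply directly.

A similar degeneration occurs for orthogonal ensembles of random matrices, where the symbol
contains the factor $\sin x$. Shcherbina \cite{S:08,S:09} split off this factor at the price of
a rank one term. In \cite{S:09} she determined the unknown coefficient of that term by
comparing the resulting identity with its transpose, and so reduced the orthogonal ensemble to
the unitary one. We use the same idea to reduce $D_n$ to $A_n$. A rank one correction makes $G$
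divisible by $(1-2u)(1+v)$, which removes both zeros. The corrected determinant differs from
$D_n^2$ by an unknown factor $\eta_n$, and skew symmetry gives a quadratic equation for
$\eta_n$ whose coefficients involve only the regular matrix (Lemma \ref{l:1}).

Our result is the following.

\begin{theorem}\label{t:1}
As $n\to\infty$ through all integers, even and odd, we have:
\begin{itemize}
\item[(i)] the numbers $D_n$ and $A_n$ are related by
\begin{equation}\label{rel}
\frac{D_n^2}{3^{n/2}A_n}=2^{-1/4}\,3^{-1/6}\exp\Big\{-\frac{7\zeta(3)}{24\pi^2}\Big\}
\Big(1-\frac{5}{288\,n^2}+O(n^{-5/2})\Big);
\end{equation}
\item[(ii)] consequently,
\begin{equation}\label{main}
D_n=C_D\Big(\frac{3\sqrt3}{4}\Big)^{n^2/2}3^{n/4}\,n^{-5/72}
\Big(1-\frac{385}{31104\,n^2}+O(n^{-5/2})\Big),
\end{equation}
where
\[
C_D=\frac{2^{1/12}\,\pi^{1/6}}{3^{13/72}\,\Gamma(1/3)^{1/3}}
\exp\Big\{\frac{\zeta'(-1)}{6}-\frac{7\zeta(3)}{48\pi^2}\Big\}=0.723528521367\ldots
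\]
\end{itemize}
\end{theorem}

\begin{remark}\label{r:1}
Our treatment of the regular matrix borrows two devices from the theory of Toeplitz
determinants. Lemma \ref{l:3} follows the approach of Basor and Helton \cite{BH:80} to the
strong Szeg\H o theorem. Lemma \ref{l:4} leads to an analogue of the formula of Geronimo--Case
and Borodin--Okounkov \cite{GC:79,BO:00}, which we derive from Jacobi's identity in the spirit
of \cite{BW:00}. The weight $m$ in (\ref{norm}) is the continuous Hahn weight associated with
$A_n$ in \cite{CP:05}.
\end{remark}

For a power series $F(u,v)=\sum F_{ij}u^iv^j$ we write $\dn F=\det\{F_{ij}\}_{i,j=0}^{n-1}$.
Multiplication by a series in one variable acts on the coefficients by a triangular matrix,
so that
\begin{equation}\label{gauge}
\dn\big(f(u)g(v)F\big)=(f(0)g(0))^n\dn F.
\end{equation}
For the same reason a substitution $u=u(z)$, $v=u(z')$ with $u(0)=0$ multiplies $\dn F$ by
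$u'(0)^{n(n-1)}$. Besides (\ref{An}), (\ref{Aas}) and (\ref{Pf}), the only enumerative fact we
need is the formula (see \cite{GX:06,BDZ})
\begin{equation}\label{Adet}
A_n=\det\Big\{\binom{i+j}{i}-\delta_{i,j+1}\Big\}_{i,j=0}^{n-1}
=\dn\Big(\frac1q-\frac up\Big)=\dn\frac1{pq}.
\end{equation}
The last equality follows from $p-uq=1-u+u^2$ and (\ref{gauge}). The letter $C$ stands for
positive constants independent of $n$.

\section{Proof of Theorem \ref{t:1}}

\begin{remark}\label{r:2}
We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms.
Determinants and inverses of compressions are taken on the range of the projection.
Two standard facts will be used.

(1.) Let $\cU$ be invertible with $\cU-I$ of trace class, let $P$ be an orthogonal projection
of finite rank, and let $Q=I-P$. Then
\begin{equation}\label{Jac}
\det P\cU P=\det\cU\cdot\det Q\cU^{-1}Q,
\end{equation}
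and, if this number is not zero,
\begin{equation}\label{Schur}
\cU^{-1}-(P\cU P)^{-1}P=\cU^{-1}Q(Q\cU^{-1}Q)^{-1}Q\cU^{-1}.
\end{equation}

(2.) Let $X,Y,Z$ be bounded operators such that $\Theta=X+Y+Z$ and $[Z,X]$ are of trace class.
Then $e^Xe^Ye^Z-I$ is of trace class and (cf. \cite{HH:73})
\begin{equation}\label{HH}
\det(e^Xe^Ye^Z)=\exp\big\{\Tr\Theta+\tfrac12\Tr[Z,X]\big\}.
\end{equation}
Indeed, if $W(\tau)=e^{\tau X}e^{\tau Y}e^{\tau Z}$, then $W^{-1}W'$ is similar to
\[
\Theta+\int_0^\tau e^{-\sigma Y}[X,Y]e^{\sigma Y}d\sigma,\qquad [X,Y]=[X,\Theta]+[Z,X].
\]
Its trace is $\Tr\Theta+\tau\Tr[Z,X]$, and we integrate over $0\le\tau\le1$.
\end{remark}

\begin{lemma}\label{l:1}
Set
\[
F_\lambda(u,v)=\frac1{pq}+\frac{u}{(2-u)^2p}+\frac{4\lambda}{(2-u)^2(2-v)}.
\]
For every $n$ there is a real number $\eta_n$ such that for all $\lambda$
\begin{equation}\label{skew}
2^n\dn F_\lambda=D_n^2\big(\eta_n-\lambda(\eta_n-1)(\eta_n-3)\big).
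\end{equation}
\end{lemma}
\textbf{Proof}. Let $c(v)=-G(1/2,v)=(4+v)/(2-v)$. Expanding both sides, one checks that
\begin{gather*}
(v-u)(2+uv)(2-v)+(4+v)pq=(1-2u)(1+v)\big((2-v)^2+vq\big),\\
(c(u)-3)(1-c(v))=\frac{4(1-2u)(1+v)}{(2-u)(2-v)}.
\end{gather*}
Therefore
\[
G(u,v)+c(v)+\lambda(c(u)-3)(1-c(v))=(1-2u)(1+v)(2-v)F_\lambda(v,u).
\]
By (\ref{gauge}), the left side of (\ref{skew}) equals $\det(\cG+LML^T)$. Here
$\cG=\{G_{ij}\}_{i,j=0}^{n-1}$, the two columns of $L$ consist of the first $n$ Taylor
coefficients of $1$ and of $c$, and
\[
M=\begin{pmatrix}-3\lambda&1+3\lambda\\ \lambda&-\lambda\end{pmatrix},\qquad \det M=-\lambda.
\]

Let $n$ be even. Then $\det\cG=D_n^2\ne0$. The $2\times2$ matrix $L^T\cG^{-1}L$ is skew
symmetric, so it is determined by its lower left entry, which we call $\eta_n-1$. Hence
\[
\det(\cG+LML^T)=D_n^2\big(1+(\eta_n-1)(M_{12}-M_{21})+(\eta_n-1)^2\det M\big),
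\]
which is (\ref{skew}).

Let $n$ be odd. Then $\det\cG=0$ and the adjugate of $\cG$ is $\xi\xi^T$, where $\xi$ is the
vector of signed Pfaffians of order $n-1$. In particular $\xi_0=D_n$. For an arbitrary
$2\times2$ matrix $M$,
\[
\det(\cG+LML^T)=\xi^TLML^T\xi+\kappa\det M
\]
with $\kappa$ independent of $M$. Transposition shows that the left side changes sign under
$M\mapsto-M^T$, so $\kappa=0$. Writing $\xi^TL=D_n(1,\eta_n)$, we again obtain (\ref{skew}).
$\square$

\medskip

Next we express $\dn F_\lambda$ through an operator in a Hardy space. Put
\[
a=\pi/6,\qquad z=x+iy,\qquad S=\{z:|x|<a\},\qquad d\mu=dy/2\pi.
\]
Let $\cH$ be the space of functions $g(z)=\int\hat g(t)e^{zt}dt$ on $S$ with the scalar product
\begin{equation}\label{norm}
\begin{gathered}
\langle g,f\rangle=\int\frac{\hat g(t)\overline{\hat f(t)}}{m(t)}\,dt
=\sum_{x\in\{-a,0,a\}}\int(g\bar f)(x+iy)\,d\mu,\\
m(t)=\frac1{1+2\cosh2at}=\frac{\sinh at}{\sinh3at}.
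\end{gathered}
\end{equation}
Integrals without limits are over $\mathbb R$. We denote by $\langle g,f\rangle_\partial$ the
sum of the two terms with $x=\pm a$. It defines an equivalent norm, that of the Hardy space of
$S$. A bounded analytic function on $S$ is identified with the corresponding multiplication
operator. The reproducing kernel of $\cH$ is $K(z+\bar z')$, where
\[
K(z)=\int m(t)e^{zt}dt=\cot(2a+z)+\cot(2a-z).
\]
Let $\cH_n$ be the subspace of functions with a zero of order at least $n$ at the origin,
$Q_n$ the orthogonal projection onto $\cH_n$, and $P_n=I-Q_n$.

For a function $h$ write $\Delta h(z)=h(z)-h(z+2a)$. If $g\in\cH$, then
\[
Jg(z)=\int\hat g(t)\,\frac{e^{zt}-1}{1-e^{2at}}\,dt
\]
is analytic for $-a<x<3a$ and satisfies $\Delta Jg=g$, $Jg(0)=0$. An entire function with
period $2a$ which is $O(e^{3|y|})$ is constant. Therefore
\begin{equation}\label{uniq}
J\Delta h=h-h(0)
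\end{equation}
whenever $h$ is analytic for $-a<x<3a$, is $O(e^{3|y|})$ in closed substrips, and
$\Delta h\in\cH$. Separating $|t|\le1$ from $|t|>1$, we see that on $S$ the function $Jg$ is
the sum of an element of $\cH$ of norm at most $C\|g\|$ and a function bounded by
$C(1+|y|)\|g\|$. Hence $fJ$ is a bounded operator in $\cH$ if $f$ is analytic and
$O(e^{-|y|})$ in $S$. Define
\begin{equation}\label{A}
\psi(z)=1-\frac1{4\cos^2z},\qquad g_0=\psi-1,\qquad \cA=I+g_0J,\qquad \ell(g)=4Jg(a).
\end{equation}

\begin{lemma}\label{l:2}
Let $E_n=(4/3)^{n/2}\det P_n\cA P_n$. If $E_n\ne0$ and
$\gamma_n=\ell\big((P_n\cA P_n)^{-1}P_ng_0\big)$, then
\begin{equation}\label{two}
D_n^2\,\eta_n=3^{n/2}A_nE_n,\qquad \eta_n+3/\eta_n=4-\gamma_n.
\end{equation}
\end{lemma}
\textbf{Proof}. Substitute $u=\sin z/\sigma$, $v=\sin z'/\sigma'$, where
$\sigma=\sin(z+2a)$ and $\sigma'=\sin(z'+2a)$. Then
\[
p=\frac{\sqrt3\sin(2a+z+z')}{2\sigma\sigma'},\quad
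q=\frac{\sqrt3\sin(2a-z-z')}{2\sigma\sigma'},\quad
2-u=\frac{\sqrt3\cos z}{\sigma}.
\]
For $K_{z'}=K(\cdot+z')$ formula (\ref{uniq}) gives
\[
JK_{z'}(z)=\cot(2a+z+z')-\cot(2a+z')=-\frac{\sin z}{\sigma'\sin(2a+z+z')}.
\]
Comparing term by term, we find
\[
F_\lambda=\frac{8\sigma^2\sigma'^2}{3\sqrt3}
\big(K_{z'}+g_0JK_{z'}+\lambda\,\ell(K_{z'})g_0\big)(z),
\]
where the first term corresponds to $1/pq$. The Taylor coefficients $k_j$ of $K_{z'}$ in $z'$
represent the functionals $g\mapsto g^{(j)}(0)/j!$, so $k_0,\dots,k_{n-1}$ is a basis of
$P_n\cH$. Put $\cA_\lambda g=\cA g+\lambda\ell(g)g_0$. By (\ref{gauge}) and (\ref{Adet}),
\[
\frac{\dn F_\lambda}{A_n}
=\frac{\det\{\langle\cA_\lambda k_j,k_i\rangle\}}{\det\{\langle k_j,k_i\rangle\}}
=\det P_n\cA_\lambda P_n=(1+\lambda\gamma_n)\det P_n\cA P_n .
\]
It remains to compare the coefficients of $1$ and $\lambda$ with (\ref{skew}). $\square$

\medskip

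To factorize $\cA$ we need some auxiliary functions. Integrating the formula
$\int ke^{kz}dk/\sinh(\pi k/2\nu)=2\nu^2/\cos^2\nu z$ twice, we get
\begin{equation}\label{Four}
\log\frac{\cos\nu(z+a)\cos\nu(z-a)}{\cos^2\nu z}
=-\int\frac{\cosh ak-1}{k\sinh(\pi k/2\nu)}\,e^{kz}dk .
\end{equation}
The case $\nu=1$ reads
\[
\varphi(z):=\log\psi(z)=\int\hat\varphi(k)e^{kz}dk,\qquad
\hat\varphi(k)=-\frac{\cosh ak-1}{k\sinh3ak}=O(e^{-2a|k|}).
\]
Put
\begin{equation}\label{omega}
\omega(z)=\int\frac{\hat\varphi(k)}{2\sinh2ak}\sinh kz\,dk,\qquad
\omega_\pm(z)=\omega(z\pm2a).
\end{equation}
The function $\omega$ is odd, real on the real axis and analytic for $|x|<4a$. In closed
substrips $\omega'=O(e^{-|y|})$, as a shift of the contour shows, so $\omega$ is bounded there.
Moreover
\[
\omega_+-\omega_-=\varphi,\qquad \omega_-(0)=-\tfrac12\varphi(0)=\tfrac12\log\tfrac43 .
\]
Set
\[
\chi=\omega_-+\omega+\omega_+,\qquad b=-\omega_--\omega,\qquad b_+(z)=b(z+2a).
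\]
Then $\Delta b=\varphi$, $\chi+b_+=\omega_-$, $e^{b(0)}=\sqrt3/2$ and $b(a)=0$.

Consider the bounded operators
\[
X=\chi,\qquad Y=b_++\varphi J,\qquad Z=\omega^*.
\]
By (\ref{uniq}), the maps
$g\mapsto\Delta(e^{\tau b}Jg)=e^{\tau b_+}g+(e^{\tau b}-e^{\tau b_+})Jg$ form a group in $\tau$.
This group is norm differentiable and has generator $Y$. Thus
\begin{equation}\label{U}
e^{\tau Y}g=\Delta(e^{\tau b}Jg),\qquad e^Y=e^{b_+}\cA,\qquad
\cU:=e^Xe^Ye^Z=e^{\omega_-}\cA\,e^{Z}.
\end{equation}
Multiplication operators preserve $\cH_n$. Therefore
\begin{equation}\label{tri}
P_n\cU P_n=(P_ne^{\omega_-}P_n)(P_n\cA P_n)(P_ne^ZP_n),\qquad \det P_n\cU P_n=E_n,
\end{equation}
since the outer factors are triangular with diagonal entries $e^{\omega_-(0)}$ and $1$.

\begin{lemma}\label{l:3}
The operator $\cU-I$ is of trace class, and
\[
E:=\det\cU=2^{-1/4}\,3^{1/3}\exp\{-7\zeta(3)/(24\pi^2)\}.
\]
\end{lemma}
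\textbf{Proof}. We apply (\ref{HH}) with $\Theta=\omega_-+\omega^*+\varphi J$. The form of
$\omega_-+\omega^*$ is obtained by inserting the function $\omega(z-2a)+\omega(\bar z)$ into the
three integrals in (\ref{norm}). This function equals $0$ for $x=a$, $-\varphi$ for $x=-a$, and
$-\int\hat\varphi(k)(1+e^{2ak})^{-1}e^{iky}dk$ for $x=0$. Hence $\Theta$ acts on $\hat g$ with
the kernel
\[
\theta(t,t')=\frac{\hat\varphi(t-t')-\hat\varphi(t)}{1-e^{2at'}}
-m(t)\hat\varphi(t-t')\Big(e^{-2at}+\frac1{1+e^{2a(t-t')}}\Big).
\]
The unitarily equivalent kernel in $L^2(\mathbb R)$ is $(m(t')/m(t))^{1/2}\theta(t,t')$, and
the prefactor is at most $Ce^{a|t|-a|t'|}$. For $|t'|\ge1$ the total coefficient of
$\hat\varphi(t-t')$ in $\theta$ is bounded, and it is $O(e^{-2a\min(|t|,|t'|)})$ if $tt'>0$. The
singularity at $t'=0$ is removable. So the kernel is $O(e^{-a|t|-a|t'|})$. The same holds in a
complex neighborhood of $\mathbb R^2$ of fixed width. The kernel is thus a Schwartz function,
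and $\Theta$ is of trace class. The even parts of $(1-e^{2at})^{-1}$ and of
$m(t)(e^{-2at}+\frac12)$ are both equal to $\frac12$, whence
\begin{equation}\label{trT}
\Tr\Theta=\int\theta(t,t)dt=-\tfrac12\int\hat\varphi(t)dt=\tfrac12\log\tfrac43 .
\end{equation}

The commutator is given by a formula of Berger--Shaw type \cite{BS:73}, which we check directly.
Restriction to the three lines embeds $\cH$ isometrically into $L^2(d\mu;\mathbb C^3)$. After
the Fourier transform, the projection $\Pi$ onto $\cH$ acts at frequency $t$ as the projection
onto the vector $\mathbf v(t)=(e^{-at},1,e^{at})$, and $|\mathbf v(t)|^2=1/m(t)$. Let
$f=\mathrm{v.p.}\int\hat f(k)e^{kz}dk$ be a real linear combination of $\omega$ and $\chi$. Here
\[
\hat\omega=\frac{\hat\varphi}{2\sinh2ak},\qquad \hat\chi=\frac{\hat\omega}{m}.
\]
Multiplication by $\bar f$ takes $\mathbf v(t)$ at frequency $t$ to
$\hat f(k)\mathbf v(t+k)$ at frequency $t-k$. Since
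$\mathbf v(t+k)\cdot\mathbf v(t-k)=1/m(t)$, we get
\[
\|(I-\Pi)\bar f\,\Pi\|_2^2
=\iint\hat f(k)^2\Big(\frac{m(t)}{m(t+k)}-\frac{m(t-k)}{m(t)}\Big)dt\,dk
=\int2k\sinh(2ak)\hat f(k)^2dk .
\]
The $t$-integral was evaluated by using that $m(t)/m(t+k)\to e^{\pm2ak}$ as $t\to\pm\infty$.
The result is finite. Hence $[Z,X]=\Pi\chi(I-\Pi)\bar\omega\Pi$ is of trace class, and
polarization gives
\[
\tfrac12\Tr[Z,X]=\int k\sinh(2ak)\,\hat\omega\hat\chi\,dk=\frac18\int\frac{R(t)}{t}\,dt,
\qquad R(t)=\frac{\tanh^2(t/2)}{\cosh t\,\sinh3t}.
\]
The function $R$ has period $2\pi i$. Its poles in one period are $2\pi i\alpha$, with the
following residues $R_\alpha$:
\[
\begin{array}{c|cccc}
\alpha&1/6,\ 5/6&1/4,\ 3/4&1/3,\ 2/3&1/2\\ \hline
R_\alpha&2/9&-1&2&-22/9
\end{array}
\]
All are simple except the last, where the principal part is
$\frac43(t-i\pi)^{-3}-\frac{22}9(t-i\pi)^{-1}$. The residues add up to zero. Moving the contour
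to $\Im t=2\pi N$ and letting $N\to\infty$, we obtain
\[
\tfrac12\Tr[Z,X]=-\frac18\sum_\alpha R_\alpha\frac{\Gamma'(\alpha)}{\Gamma(\alpha)}
-\frac1{3\pi^2}\sum_{j\ge0}\frac1{(2j+1)^3}
=\frac56\log3-\frac54\log2-\frac{7\zeta(3)}{24\pi^2},
\]
by Gauss's values of $\Gamma'/\Gamma$. Together with (\ref{trT}) this proves the lemma.
$\square$

\medskip

In view of (\ref{Jac}) and (\ref{Schur}), the finite $n$ corrections are governed by
$Q_n\cU^{-1}Q_n$. We transfer this operator to the imaginary axis. Let $(\cdot,\cdot)$ be the
scalar product of $L^2=L^2(\mathbb R,d\mu)$, and put
\[
s=\sinh3y,\qquad \epsilon=\frac1{\cosh3y},\qquad \Phi=e^{\chi(iy)},\qquad
\Xi=\frac{s}{s+i}=1-is\epsilon^2-\epsilon^2 .
\]
We have $|\Phi|=1$. The poles of $k\hat\chi(k)=-\tanh(ak/2)/(2\sinh2ak)$ nearest to the real
axis are the simple poles $\pm3i$. Hence $\chi'(iy)=O(\epsilon)$, and for some constants
$\Phi_\pm$
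\begin{equation}\label{Phi}
\Phi(y)=\Phi_\pm+O(\epsilon),\qquad \pm y>0 .
\end{equation}
Let $\sH$ be the operator in $L^2$ which multiplies $e^{ity}$ by $(1+e^{2at})^{-1}$. It is
bounded, $\sH+\sH^T=I$, and off the diagonal its kernel is a constant multiple of
$1/\sinh3(y-y')$.

\begin{lemma}\label{l:4}
We have $\ell(\cA^{-1}g_0)=4-2\sqrt3$. Moreover, there are constants $c_1,c_2$ such that for
$g,f\in\cH_1$
\begin{gather}
\langle\cU^{-1}g,f\rangle=\langle g,f\rangle_\partial
+\Big(\Xi g+\frac{\Xi\Phi}{s}\,\sH\,\frac{g}{s\Phi},\,f\Big),\label{inv}\\
\langle\cU^{-1}e^{\omega_-}g_0,f\rangle=c_1\int\frac{\Xi\Phi}{s^2}\,\bar f\,d\mu,\qquad
\ell(e^Z\cU^{-1}g)=c_2\int\frac{\epsilon g}{s\Phi}\,d\mu .\label{vec}
\end{gather}
In $(\cdot,\cdot)$ and in the integrals, $g$ and $f$ are evaluated at $iy$.
\end{lemma}
\textbf{Proof}. By continuity we may assume that $g$ and $f$ are polynomials times $e^{z^2}$,
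which justifies the contour shifts below. Formula (\ref{Four}) with $\nu=3/2$, taken at the
point $z+a$, gives
\begin{equation}\label{fe}
e^{\chi(z+2a)}=\frac{\sin3z}{\sin3z-1}\,e^{\chi(z)},\qquad
e^{\chi(z-2a)}=\frac{\sin3z+1}{\sin3z}\,e^{\chi(z)} .
\end{equation}
These relations continue $e^\chi$ meromorphically to the lines $x=\pm2a$.

For analytic $H$ and $F$ the integral $\int H(x+iy)\overline{F(x'+iy)}d\mu$ depends only on
$x+x'$. Hence the six terms of $\langle\Delta H,F\rangle$ telescope:
\[
\langle\Delta H,F\rangle=\int\Big(H(-a+iy)\overline{F(-a+iy)}
-H(3a+iy)\overline{F(a+iy)}\Big)d\mu .
\]
Take $H=e^{-b}h$ and $F=e^{-\omega}f$, where either $h=J(e^{-\chi}g)$ or $h=1$. Since $\omega$
is odd, the exponential factors in the two terms combine to $e^{\chi(-a+iy)}$ and
$e^{\chi(a+iy)}$. Substitute
\[
h(-a+iy)=h(a+iy)+\Delta h(-a+iy),\qquad h(3a+iy)=h(a+iy)-\Delta h(a+iy).
\]
This yields
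\[
\langle\Delta H,F\rangle=\langle e^\chi\Delta h,f\rangle_\partial
+\int h(a+iy)\Big((e^\chi\bar f)(-a+iy)-(e^\chi\bar f)(a+iy)\Big)d\mu .
\]
With $f^\sharp(z)=\overline{f(-\bar z)}$, the last term is the integral of
$h(z)e^{\chi(z-2a)}f^\sharp(z)$ over $x=a$ minus the integral of
$h(z+2a)e^{\chi(z+2a)}f^\sharp(z)$ over $x=-a$. Move both lines to $x=0$. The only pole that we
meet is at $z=0$, and it is cancelled by $f^\sharp$. Using (\ref{fe}) we arrive at
\begin{equation}\label{key}
\langle\Delta(e^{-b}h),e^{-\omega}f\rangle=\langle e^\chi\Delta h,f\rangle_\partial
+\int\Xi\Phi\,\big(\Delta h+h/s^2\big)\bar f\,d\mu .
\end{equation}

Let $h=J(e^{-\chi}g)$. By (\ref{U}) the left side of (\ref{key}) is
$\langle\cU^{-1}g,f\rangle$. The function $g_1=e^{-\chi}g/\sin3z$ belongs to $\cH$, and
$\sin3z$ changes sign under the shift by $2a$. So (\ref{uniq}) implies
\[
h(z)=\sin3z\int\frac{\hat g_1(t)e^{zt}}{1+e^{2at}}\,dt .
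\]
For $z=iy$ this says $h=s\,\sH(g/(s\Phi))$, and (\ref{inv}) follows. For $z=a$ it gives
\[
h(a)=\int\frac{\hat g_1(t)}{2\cosh at}\,dt=3\int\epsilon\,g_1(iy)\,d\mu .
\]
Since $\ell(e^Z\cU^{-1}g)=\ell(\Delta(e^{-b}h))=4h(a)$, we get the second formula of
(\ref{vec}).

Finally, $H_0=1-e^{b(0)-b}$ vanishes at the origin and satisfies
$\psi(z)H_0(z)-H_0(z+2a)=g_0(z)$. Hence
$\cA^{-1}g_0=\Delta H_0=-e^{b(0)}\Delta e^{-b}$ and
$\ell(\cA^{-1}g_0)=4H_0(a)=4-2\sqrt3$. As $\cU^{-1}e^{\omega_-}=e^{-Z}\cA^{-1}$, the first
formula of (\ref{vec}) is (\ref{key}) with $h=1$. $\square$

\begin{lemma}\label{l:5}
As $n\to\infty$,
\[
E_n=E\Big(1-\frac5{288\,n^2}+O(n^{-3})\Big),\qquad \gamma_n=4-2\sqrt3+O(n^{-5}).
\]
\end{lemma}
\textbf{Proof}. The function $w=\tan(3z/2)$ maps $S$ onto the unit disc. Hence
$\cH_n=w^n\cH$, and multiplication by $w$ preserves $\langle\cdot,\cdot\rangle_\partial$. On the
imaginary axis $w=ir$, where
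\[
r=\tanh(3y/2),\qquad r^2=\frac{1-\epsilon}{1+\epsilon}\le e^{-2\epsilon},\qquad
\frac1{|s|}\le\frac{\epsilon}{|r|}.
\]
In particular, for fixed $j$ and $\nu>0$,
\begin{equation}\label{mom}
\int|r|^{n-j}\epsilon^\nu d\mu=O(n^{-\nu}).
\end{equation}
Let $\sT$ be the operator in $L^2$ which multiplies $e^{ity}$ by $(2\cosh2at)^{-1/2}$. It is a
convolution with a real even $L^2$ function, so $\|\sT f\|_2=C\|f\|_{L^2}$ for the operator of
multiplication by $f$. The relation $g(iy)=(ir)^n\sT\tilde g$ is a bijection between
$g\in\cH_n$ and $\tilde g\in L^2$, and $\langle g,f\rangle_\partial=(\tilde g,\tilde f)$. By
(\ref{norm}) and (\ref{inv}),
\[
\langle g,f\rangle=(\Omega_n\tilde g,\tilde f),\qquad
\langle\cU^{-1}g,f\rangle=((\Omega_n+V)\tilde g,\tilde f),
\]
where $\Omega_n=I+\sT r^{2n}\sT\ge I$, $V=V_1+V_2$, and
\[
V_1=\sT r^{2n}(\Xi-1)\sT,\quad V_2=\sT\rho_1\sH\rho_2\sT,\quad
\rho_1=\frac{r^n\Xi\Phi}{s},\quad\rho_2=\frac{r^n}{s\Phi}.
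\]
By (\ref{mom}), $\|V_1\|_1=O(n^{-1})$ and $\|V_2\|_1=O(n^{-2})$. Therefore (\ref{Jac}) and
(\ref{tri}) give $E_n=E\det(I+\Omega_n^{-1}V)\neq0$ for large $n$, and
\begin{equation}\label{exp}
\log(E_n/E)=\Tr\Omega_n^{-1}V_1+\Tr\Omega_n^{-1}V_2
-\tfrac12\Tr(\Omega_n^{-1}V_1)^2+O(n^{-3}).
\end{equation}

The kernel $B(y,y')$ of $\sT\Omega_n^{-1}\sT$ is continuous, real, symmetric, invariant under
$(y,y')\mapsto(-y,-y')$, and bounded uniformly in $n$. We claim that
\begin{equation}\label{cross}
|B(y,y')|\le C\big(\epsilon(y)^{1/2}+n^{-1/2}\big)\big(\epsilon(y')^{1/2}+n^{-1/2}\big),
\qquad yy'<0 .
\end{equation}
The kernel $B_0$ of $\sT^2$ is a multiple of $1/\cosh\frac32(y-y')$, so it is at most
$C(\epsilon(y)\epsilon(y'))^{1/2}$ for $yy'<0$. We have
\[
B(y,y')=B_0(y,y')-\big((I+N)^{-1}v_{y'},v_y\big),\quad
N=r^n\sT^2r^n\ge0,\quad v_y=r^nB_0(\cdot,y).
\]
Split $L^2$ according to the two half-lines. By (\ref{mom}), the off-diagonal blocks of $N$
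have norm $O(n^{-1})$, and by the resolvent identity so do those of $(I+N)^{-1}$. Further,
$\|v_y\|\le C$, and the part of $v_y$ on the half-line not containing $y$ has norm at most
$C(\epsilon(y)/n)^{1/2}$. These bounds prove (\ref{cross}).

Introduce
\[
I_1=\int B(y,y)\,r^{2n}\epsilon^2d\mu,\qquad
I_2=\iint B(y,y')^2\,(r^{2n}\epsilon)(y)\,(r^{2n}\epsilon)(y')\,d\mu\,d\mu' .
\]
We express the three traces in (\ref{exp}) through $I_1$ and $I_2$. Since $s\epsilon^2$ is odd,
$\Tr\Omega_n^{-1}V_1=-I_1$. Next,
$\Xi-1=-i\epsilon\operatorname{sign}y+O(\epsilon^2)$, and by (\ref{cross}) and (\ref{mom}) the
region $yy'<0$ contributes $O(n^{-4})$ to $I_2$. Hence
$\Tr(\Omega_n^{-1}V_1)^2=-I_2+O(n^{-3})$.

To treat $V_2$, put $\rho=r^n/s$. By (\ref{Phi}), replacing $\rho_1$ and $\rho_2$ by
$\Phi_\pm\rho$ and $\rho/\Phi_\pm$ on $\pm y>0$ changes $V_2$ by $O(n^{-3})$ in trace norm. The
constants $\Phi_\pm$ cancel for $yy'>0$. For $yy'<0$ the kernel of $\sH$ is at most
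$C/|s(y)s(y')|$, so omitting them there changes the trace by $O(n^{-4})$. Using
$\sH+\sH^T=I$ and the symmetry of $\sT$ and $\Omega_n$, we obtain
\[
\Tr\Omega_n^{-1}V_2=\tfrac12\Tr\Omega_n^{-1}\sT\rho^2\sT+O(n^{-3})=\tfrac12I_1+O(n^{-3}).
\]
Altogether,
\begin{equation}\label{EI}
\log(E_n/E)=-\tfrac12(I_1-I_2)+O(n^{-3}).
\end{equation}

The difference $I_1-I_2$ can be read off from (\ref{An}). Let
$d_n=\det\Omega_n^{-1}\Omega_{n+1}$. Since
$r^{\pm2}-1=\mp2\epsilon+2\epsilon^2+O(\epsilon^3/r^2)$, the expansion used in (\ref{exp}) gives
\begin{equation}\label{dI}
\log\frac{d_n}{d_{n-1}}=\sum_\pm\log\det\Omega_n^{-1}\Omega_{n\pm1}=4(I_1-I_2)+O(n^{-3}).
\end{equation}
On the other hand, $d_n=\det Q_nw^*wQ_n$. Let $\pi_n=\kappa_nw^n+\dots$, $\kappa_n>0$, be the
unit vector in $\cH_n\ominus\cH_{n+1}$. By Cramer's rule,
\[
\frac{d_{n+1}}{d_n}=\langle(Q_nw^*wQ_n)^{-1}\pi_n,\pi_n\rangle
=\sup_{g\in\cH_n}\frac{|\langle g,\pi_n\rangle|^2}{\|wg\|^2}
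=\frac{\kappa_{n+1}^2}{\kappa_n^2},
\]
because $\kappa_n\langle g,\pi_n\rangle=\kappa_{n+1}\langle wg,\pi_{n+1}\rangle$. The expansion
$K(z+\bar z')=\sum_j\pi_j(z)\overline{\pi_j(z')}$ shows that $\prod_{j<n}\kappa_j^2$ is $\dn$ of
$K(z+z')$ in the variables $w,w'$. By (\ref{Adet}) and the proof of Lemma \ref{l:2}, this equals
$C_1^nC_2^{n(n-1)}A_n$ with positive constants $C_1,C_2$. Hence $d_n/d_{n-1}$ is a constant
multiple of $A_{n+1}A_{n-1}/A_n^2$. As $d_n\to1$, formula (\ref{An}) yields
\[
\log\frac{d_n}{d_{n-1}}=\log\frac{n^2-1/9}{n^2-1/4}=\frac5{36\,n^2}+O(n^{-4}).
\]
With (\ref{EI}) and (\ref{dI}) this proves the first assertion.

We turn to $\gamma_n$. By (\ref{U}) and (\ref{tri}),
\[
\gamma_n=\ell\big(e^Z(P_n\cU P_n)^{-1}P_ne^{\omega_-}g_0\big),\qquad
\ell(\cA^{-1}g_0)=\ell\big(e^Z\cU^{-1}e^{\omega_-}g_0\big).
\]
So (\ref{Schur}) and Lemma \ref{l:4} give
\[
4-2\sqrt3-\gamma_n=c_1c_2\iint\Big(\frac{r^n\epsilon}{s\Phi}\Big)(y)\,\widetilde B(y,y')\,
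\Big(\frac{r^n\Xi\Phi}{s^2}\Big)(y')\,d\mu\,d\mu',
\]
where $\widetilde B$ is the kernel of $\sT(\Omega_n+V)^{-1}\sT$. We have
$\widetilde B=B+O(n^{-1})$ uniformly, and each outer factor has $L^1$ norm $O(n^{-2})$. By
(\ref{Phi}) and (\ref{mom}), replacing $\widetilde B,\Xi,\Phi$ by $B,1,\Phi_\pm$ costs
$O(n^{-5})$. After this the region $yy'<0$ contributes $O(n^{-5})$ by (\ref{cross}). In the
region $yy'>0$ the constants $\Phi_\pm$ cancel and the integrand changes sign under
$(y,y')\mapsto(-y,-y')$, so its integral is zero. $\square$

\medskip

We can now finish the proof of the theorem. By Lemma \ref{l:5} and the first relation in
(\ref{two}), the real number $\eta_n$ is positive for large $n$. The second relation becomes
\[
\frac{(\eta_n-\sqrt3)^2}{\eta_n}=4-2\sqrt3-\gamma_n=O(n^{-5}),
\]
and so $\eta_n=\sqrt3+O(n^{-5/2})$. Substituting this into $D_n^2=3^{n/2}A_nE_n/\eta_n$ and using
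Lemmas \ref{l:3} and \ref{l:5}, we obtain assertion (i). Assertion (ii) follows from (i) and
(\ref{Aas}), since $\frac12\big(\frac{115}{15552}+\frac5{288}\big)=\frac{385}{31104}$.
$\square$

\small
\begin{thebibliography}{99}

\bibitem{BH:80} Basor, E., Helton, J.W.: A new proof of the Szeg\H o limit theorem and new
results for Toeplitz operators with discontinuous symbol. J. Operator Theory \textbf{3},
23--39 (1980)

\bibitem{BW:00} Basor, E., Widom, H.: On a Toeplitz determinant identity of Borodin and
Okounkov. Integral Equations Operator Theory \textbf{37}, 397--401 (2000)

\bibitem{BDZ} Behrend, R.E., Di Francesco, P., Zinn-Justin, P.: On the weighted enumeration of
alternating sign matrices and descending plane partitions. J. Combin. Theory Ser. A
\textbf{119}, 331--363 (2012)

\bibitem{BFKo} Behrend, R.E., Fischer, I., Konvalinka, M.: Diagonally and antidiagonally
symmetric alternating sign matrices of odd order. Adv. Math. \textbf{315}, 324--365 (2017)

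\bibitem{BFK} Behrend, R.E., Fischer, I., Koutschan, C.: Diagonally symmetric alternating sign
matrices. arXiv:2309.08446

\bibitem{BS:73} Berger, C.A., Shaw, B.I.: Selfcommutators of multicyclic hyponormal operators
are always trace class. Bull. Amer. Math. Soc. \textbf{79}, 1193--1199 (1973)

\bibitem{BF:06} Bleher, P., Fokin, V.: Exact solution of the six-vertex model with domain wall
boundary conditions. Disordered phase. Commun. Math. Phys. \textbf{268}, 223--284 (2006)

\bibitem{BO:00} Borodin, A., Okounkov, A.: A Fredholm determinant formula for Toeplitz
determinants. Integral Equations Operator Theory \textbf{37}, 386--396 (2000)

\bibitem{CP:05} Colomo, F., Pronko, A.G.: Square ice, alternating sign matrices, and classical
orthogonal polynomials. J. Stat. Mech. P01005 (2005)

\bibitem{GC:79} Geronimo, J.S., Case, K.M.: Scattering theory and polynomials orthogonal on the
unit circle. J. Math. Phys. \textbf{20}, 299--310 (1979)

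\bibitem{GX:06} Gessel, I., Xin, G.: The generating function of ternary trees and continued
fractions. Electron. J. Combin. \textbf{13}, R53 (2006)

\bibitem{HH:73} Helton, J.W., Howe, R.: Integral operators: commutators, traces, index and
homology. Lecture Notes in Math. \textbf{345}, 141--209 (1973)

\bibitem{K:96} Kuperberg, G.: Another proof of the alternating-sign matrix conjecture.
Int. Math. Res. Not., no. 3, 139--150 (1996)

\bibitem{K:02} Kuperberg, G.: Symmetry classes of alternating-sign matrices under one roof.
Ann. of Math. \textbf{156}, 835--866 (2002)

\bibitem{O:06} Okada, S.: Enumeration of symmetry classes of alternating sign matrices and
characters of classical groups. J. Algebraic Combin. \textbf{23}, 43--69 (2006)

\bibitem{R:00} Robbins, D.P.: Symmetry classes of alternating sign matrices.
arXiv:math/0008045

\bibitem{S:08} Shcherbina, M.: On universality for orthogonal ensembles of random matrices.
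Commun. Math. Phys. \textbf{285}, 957--974 (2009)

\bibitem{S:09} Shcherbina, M.: Edge universality for orthogonal ensembles of random matrices.
J. Stat. Phys. \textbf{136}, 35--50 (2009)

\bibitem{Z:96} Zeilberger, D.: Proof of the alternating sign matrix conjecture.
Electron. J. Combin. \textbf{3}(2), R13 (1996)

\end{thebibliography}
\end{document}
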